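\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Effective division of distributions]{Effective division of distributions\\
and growth of tempered fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a nonzero real polynomial of degree at most $d$ in $n$ variables, where $n,d\ge2$. We give an effective form of the H\"ormander--{\L}ojasiewicz division theorem: every distribution of order $k$ has a quotient by $P$ of order at most $(k+1)((d-1)^n+1)+1$. For fixed $n$ this is optimal up to a constant factor. The proof shows that the loss of derivatives in division by any real analytic function is controlled by the exponent in its complex gradient inequality. As a corollary, every constant coefficient operator of order $d$ has a tempered fundamental solution whose regularizations grow at most like $|x|^{O(d^n)}$, and the order $d^n$ cannot be lowered.
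\end{abstract}

\maketitle

\section{Introduction}

The division problem of L.~Schwartz \cite{Sch} asks for a distribution $S$ such that $PS=T$, where a distribution $T$ and a polynomial or real analytic function $P$ are given. It was solved by L.~H\"ormander \cite{Ho} for polynomials and by S.~{\L}ojasiewicz \cite{Lo1} for analytic functions. In general $S$ has to be of higher order than $T$. Our aim is to settle the quantitative form of the problem, that is, to find how large this loss of derivatives can be for a polynomial of degree $d$ in $n$ variables. We determine it up to a factor depending only on $n$ (Theorem \ref{main}), and we do the same for the growth of tempered fundamental solutions (Theorem \ref{fund}). The upper bounds rest on a local estimate for arbitrary real analytic functions (Theorem \ref{local}).

Other approaches to division were found by I.~N.~Bernstein and S.~I.~Gelfand \cite{BG} and M.~F.~Atiyah \cite{At}, who used resolution of singularities, and by I.~N.~Bernstein \cite{Be}, who used his functional equation. Continuous linear division operators were constructed by E.~Bierstone and G.~W.~Schwarz \cite{BS}, and functions of finite smoothness were treated by Z.~Szafraniec \cite{Sz}. For ultradifferentiable germs in two variables, V.~Thilliez \cite{Th} found the exact loss of regularity. For quasianalytic classes in any dimension, a loss depending on a resolution of singularities was obtained by A.~Belotto da Silva, I.~Biborski and E.~Bierstone \cite{BBB}.

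\subsection{Loss of derivatives in division}

For $f\in C_c^\infty(\rr^n)$ put $\|f\|_k=\max_{|\alpha|\le k}\sup|\partial^\alpha f|$. Let $P$ be a nonzero polynomial. The theorem of H\"ormander and {\L}ojasiewicz comes from the following inequality: for every $k\ge0$ there is $m$ such that for every compact set $K\subset\rr^n$ and some $C>0$,
\begin{equation}\label{D}\tag{D}
\|f\|_k\le C\|Pf\|_m\quad\hbox{for }f\in C_c^\infty(\rr^n),\ \supp f\subset K.
\end{equation}
We denote the least such integer $m$ by $\mu_k(P)$. It is also the least $m$ such that every distribution of order at most $k$ has a quotient by $P$ of order at most $m$ (see Fact \ref{duality}). Let $\mu(n,d,k)$ be the supremum of $\mu_k(P)$ over all nonzero $P\in\rr[x_1,\ldots,x_n]$ of degree at most $d$.

The {\L}ojasiewicz inequalities, which were introduced in order to prove \eqref{D}, are now known with explicit exponents of size $d^{O(n)}$. We mention the estimates of J.~Gwo\'zdziewicz \cite{Gw}, J.~Koll\'ar \cite{Ko}, D.~D'Acunto and K.~Kurdyka \cite{DK}, and S.~Basu and A.~Mohammad-Nezhad \cite{BM}. The classical proofs do not turn them into a comparable bound in \eqref{D}. The proof in \cite{Ho} is an induction over the sets on which $P$ vanishes to order at least $j$, for $j=d,\ldots,1$. Each step multiplies the number of derivatives by a {\L}ojasiewicz exponent, so inserting the above estimates leads to a bound which is exponential in $d$. Resolution of singularities gives a bound in terms of the multiplicities of the pull-back of $P$, and these are hard to control in high dimension. We have not found in the literature any bound for $\mu(n,d,k)$ which is polynomial in $d$ for every fixed $n$.

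Our main result is the following.

\begin{thm}\label{main}
Let $n,d\ge2$ and $k\ge0$. Then
\begin{equation}\label{mainineq}
(k+2)\lfloor d/2\rfloor^n\le\mu(n,d,k)\le(k+1)\big((d-1)^n+1\big)+1.
\end{equation}
If $P\in\cc[x_1,\ldots,x_n]$ is nonzero and of degree at most $d$, then
\begin{equation}\label{maincomplex}
\mu_k(P)\le\frac{k+2}{2}\big((2d-1)^n+1\big)+1.
\end{equation}
\end{thm}

Thus, for fixed $n$, the worst loss has exact order $(k+1)d^n$. Nothing is assumed about the zeros or the singularities of $P$. By duality we get

\begin{cor}\label{cordistr}
Let $n,d\ge2$, let $P\in\rr[x_1,\ldots,x_n]$ be nonzero and of degree at most $d$, and let $T$ be a distribution of order at most $k$ in an open set $U\subset\rr^n$. Then $T=PS$ for some distribution $S$ in $U$ of order at most $(k+1)((d-1)^n+1)+1$.
\end{cor}

\subsection{Growth of tempered fundamental solutions}

Put $D=-i\partial$. H\"ormander \cite{Ho} deduced from his theorem that every operator $P(D)\ne0$ has a tempered fundamental solution $E$. Hence, for $\varphi$ in the Schwartz space $\mathcal S(\rr^n)$, the equation $P(D)u=\varphi$ has a solution $u=E*\varphi$ of polynomial growth. The next theorem gives the degree of this growth.

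\begin{thm}\label{fund}
Let $n,d\ge2$.

\noindent{\rm(a)} Let $P\in\cc[\xi_1,\ldots,\xi_n]$ be nonzero and of degree at most $d$. Put $m=(d-1)^n+2$ if $P$ is real, and $m=(2d-1)^n+2$ otherwise. Then $P(D)$ has a tempered fundamental solution $E$ such that for every $\varphi\in\mathcal S(\rr^n)$,
$$
|E*\varphi(x)|\le C_\varphi(1+|x|)^m\quad\hbox{for }x\in\rr^n.
$$

\noindent{\rm(b)} If $d>n$, then there is a nonzero real polynomial $P$ of degree at most $d$ with the following property. If $u$ is a continuous function, $|u(x)|\le C(1+|x|)^\gamma$ with $\gamma\ge0$, and $P(D)u=\varphi$, where $\varphi\in\mathcal S(\rr^n)$ and $\int\varphi=1$, then
$$
\gamma\ge\lfloor d/(n+1)\rfloor^n-1.
$$
\end{thm}

\begin{remark}
We do not determine the best constants in front of $d^n$. For large $d$ the two sides of \eqref{mainineq} differ by a factor of about $2^n$. The same factor separates the bound of \cite{Gw} for the {\L}ojasiewicz exponent at an isolated zero from the standard examples (cf. \cite{Ko}).
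\end{remark}

\section{Division by an analytic function}\label{seclocal}

Let $P\not\equiv0$ be a real-valued analytic function in a connected neighbourhood of $a\in\rr^n$, with $P(a)=0$. We use the same letter for its holomorphic extension, and we write $\nabla P=(\partial P/\partial z_1,\ldots,\partial P/\partial z_n)$. The {\L}ojasiewicz gradient inequality \cite{Lo2}, applied to $|P|^2$ on $\cc^n=\rr^{2n}$, gives numbers $N\ge1$ and $c>0$ such that
\begin{equation}\label{L}\tag{{\rm\L}}
|\nabla P(z)|\ge c|P(z)|^{1-1/N}\quad\hbox{for $z\in\cc^n$ close to $a$}.
\end{equation}
This single exponent controls the loss of derivatives.

\begin{thm}\label{local}
Suppose that \eqref{L} holds. Let $k,m\ge0$ be integers such that either

\noindent{\rm(a)} $m>(k+1)N$, or

\noindent{\rm(b)} $P\ge0$ near $a$ in $\rr^n$ and $m>(k+2)N/2$.

\noindent Then there are an open neighbourhood $V\subset\rr^n$ of $a$ and a constant $C>0$ such that
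$$
\|f\|_k\le C\|Pf\|_m\quad\hbox{for }f\in C_c^\infty(V).
$$
\end{thm}

In all examples we use a function $h\in C_c^\infty(\rr^n\setminus\{0\})$ such that $h\ge0$ and $h=1$ near $\{1\le|x|\le R\}$, where $R$ is a sufficiently large constant. We put $h_t(x)=h(x/t)$ for $0<t\le1$, so that $\|h_t\|_m\le Ct^{-m}$.

\begin{remark}
The threshold in (b) cannot be lowered for any $k$, and hence neither can the threshold in (a) for $k=0$. Indeed, for even $N$ the function $P=x_1^N+x_2^2$ satisfies \eqref{L} at $0$. Evaluating $\partial_2^k(h_t/P)$ at the points $(t,t^{N/2}s)$, $0\le s\le1$, we get $\|h_t/P\|_k\ge ct^{-(k+2)N/2}$. So the conclusion of Theorem \ref{local} forces $m\ge(k+2)N/2$.
\end{remark}

\begin{remark}
It is not enough to assume \eqref{L} at real points. For every integer $q\ge1$ the polynomial $P=x_2(x_2^2+x_1^{2q})$ satisfies $|\nabla P|\ge|P|^{2/3}$ on $\rr^2$, while the functions $h_t/(x_2^2+x_1^{2q})$ show that $\mu_0(P)\ge2q+1$.
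\end{remark}

Theorem \ref{local} is proved in Section \ref{secproof}. We show there that the logarithm of the maximum of $|\partial^\alpha f|$ on a level set is an almost convex function of the logarithm of the level. Being bounded, this function obeys a maximum principle. The convexity comes from a three circles theorem for real level sets (Proposition \ref{three}), and \eqref{L} serves to localize it to balls of radius about $|P|^{1/N}$.

\section{Division by a polynomial}

In this section we deduce the results of the Introduction from Theorem \ref{local}.

\subsection{The complex gradient exponent}

We use the following degree bound of L.~Ein and R.~Lazarsfeld (part (i) of the main theorem of \cite{EL}, for $X=\pp^n$).

\begin{fact}\label{EL}
Let $\mathcal J\ne0$ be an ideal sheaf on $\pp^n(\cc)$ generated by forms of degree $e\ge1$, let $\pi:Z\to\pp^n(\cc)$ be its normalized blow-up, and write $\mathcal J\mathcal O_Z=\mathcal O_Z(-\sum r_iF_i)$ with distinct prime divisors $F_i$ and $r_i\ge1$. Then
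$$
\sum r_i\,e^{\dim\pi(F_i)}\deg\pi(F_i)\le e^n.
$$
\end{fact}

For isolated critical points the next lemma is classical (cf. \cite{Te}). In general it is a short consequence of Fact \ref{EL}.

\begin{lem}\label{exponent}
Let $P\in\cc[z_1,\ldots,z_n]$ be nonzero and of degree at most $d$, where $d\ge2$, and let $P(a)=0$. Then \eqref{L} holds with $N=(d-1)^n+1$.
\end{lem}

\begin{proof}
Put $\Delta=(d-1)^n$. Apply Fact \ref{EL} to the partial derivatives of $P$, homogenized to degree $d-1$. Then $r_i\le\Delta$ for all $i$. Let $U$ be the complement in $\cc^n$ of those sets $\pi(F_i)$ which do not contain $a$.

Suppose that $F_i$ meets $\pi^{-1}(U)$. Then $\pi(F_i)\cap\cc^n$ is an irreducible set of critical points of $P$ containing $a$, so $P$ vanishes on it. Let $\gamma$ be the image under $\pi$ of a holomorphic arc transversal to $F_i$ at a general point. The order of $(\nabla P)\circ\gamma$ is $r_i$, so $(P\circ\gamma)'$ has order at least $r_i$. Therefore $\ord_{F_i}(P\circ\pi)\ge r_i+1$.

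Since $\Delta(r_i+1)\ge(\Delta+1)r_i$ and $Z$ is normal, $(P\circ\pi)^\Delta$ is a section of $(\mathcal J\mathcal O_Z)^{\Delta+1}$ over $\pi^{-1}(U)$. As $\pi$ is proper and surjective, $|P|^\Delta\le C|\nabla P|^{\Delta+1}$ near $a$.
\end{proof}

\subsection{Order of the quotient}

For $n\ge2$ and an integer $q\ge1$, consider the standard example of a polynomial with a large {\L}ojasiewicz exponent (cf. \cite{Ko}):
\begin{equation}\label{Q}
Q(x)=\sum_{j=1}^{n-1}(x_{j+1}-x_j^q)^2+x_n^{2q}.
\end{equation}
It has degree $2q$, and its only real zero is the origin.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be real and let $m$ be the right-hand side of \eqref{mainineq}. By Theorem \ref{local}(a) and Lemma \ref{exponent}, every real zero of $P$ has a neighbourhood $V$ such that $\|f\|_k\le C\|Pf\|_m$ for $f\in C_c^\infty(V)$. At the other points this follows from the Leibniz rule. Cover $K$ by finitely many such neighbourhoods and take a subordinate partition of unity $(\chi_j)$. If $\supp f\subset K$, then
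$$
\|f\|_k\le\sum_j\|\chi_jf\|_k\le C\sum_j\|\chi_jPf\|_m\le C'\|Pf\|_m.
$$
This gives the upper bound in \eqref{mainineq}. If $P$ is complex, then $|P|^2$ is a nonnegative real polynomial on $\rr^n$ of degree at most $2d$, and $\||P|^2f\|_m\le C\|Pf\|_m$ when $\supp f\subset K$. So the same argument with Theorem \ref{local}(b) gives \eqref{maincomplex}.

For the lower bound take $q=\lfloor d/2\rfloor$ in \eqref{Q}. For $0\le s\le1$ put
$$
x(t,s)=\big(t,t^q,\ldots,t^{q^{n-1}}\big)+\big(0,\ldots,0,t^{q^n}s\big).
$$
Then $h_t=1$ near $x(t,s)$, and
$$
t^{-2q^n}Q(x(t,s))=s^2+\big(1+t^{q^n-q^{n-1}}s\big)^{2q}.
$$
As $t\to0$, the right-hand side tends coefficientwise to a positive quadratic polynomial $p(s)$. Since $1/p$ is not a polynomial, $(1/p)^{(k)}(s_0)\ne0$ for some $s_0\in[0,1]$. Evaluating $\partial_n^k(h_t/Q)$ at $x(t,s_0)$, we get $\|h_t/Q\|_k\ge ct^{-(k+2)q^n}$ for small $t$. As $\|h_t\|_m\le Ct^{-m}$, it follows that $\mu_k(Q)\ge(k+2)q^n$.
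\end{proof}

Corollary \ref{cordistr} now follows from a standard duality argument.

\begin{fact}\label{duality}
If $\mu_k(P)\le m$, then every distribution $T$ of order at most $k$ in an open set $U\subset\rr^n$ equals $PS$ for some distribution $S$ in $U$ of order at most $m$. For $U=\rr^n$ the converse also holds.
\end{fact}

\begin{proof}
Using a partition of unity, write $T=\sum T_j$ and choose $\chi_j\in C_c^\infty(U)$ with locally finite supports such that $\chi_jT_j=T_j$. The functional $Pf\mapsto T_j(f)$, defined for $\supp f\subset\supp\chi_j$, is bounded in the norm $\|\cdot\|_m$. By the Hahn--Banach theorem it extends to a distribution $S_j$ of order at most $m$. Then $P\chi_jS_j=T_j$, and we take $S=\sum\chi_jS_j$.

Conversely, suppose that such quotients exist in $\rr^n$, and let $K$ be compact. Then every distribution of order at most $k$ is bounded on the set of smooth $f$ with $\supp f\subset K$ and $\|Pf\|_m\le1$. This set is thus weakly bounded, and hence bounded, in the normed space $(C_c^\infty(\rr^n),\|\cdot\|_k)$.
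\end{proof}

\subsection{Fundamental solutions}

\begin{proof}[Proof of Theorem \ref{fund}]
(a) Embed $\rr^n$ in $\pp^n(\rr)$ as the chart number $0$, and take a smooth partition of unity $\chi_0,\ldots,\chi_n$ subordinate to the standard charts. For $j\ge1$ the $j$th chart has coordinates $y_j=1/\xi_j$ and $y_l=\xi_l/\xi_j$, $l\ne j$. In these coordinates $y_j^dP(\xi)$ is a nonzero polynomial of degree at most $d$, which is real if $P$ is real. Moreover,
$$
\frac{\partial}{\partial y_l}=\xi_j\frac{\partial}{\partial\xi_l}\quad\hbox{for }l\ne j,\qquad
\frac{\partial}{\partial y_j}=-\xi_j\sum_{l=1}^n\xi_l\frac{\partial}{\partial\xi_l}.
$$
If $f\in C_c^\infty(\rr^n)$, then $\chi_jf$ is a smooth function supported in a fixed compact subset of the $j$th chart. Applying Theorem \ref{main} with $k=0$ in each chart, we obtain
$$
\sup|f|\le C\max_{|\beta|\le m}\sup_\xi\,(1+|\xi|)^{2m}|\partial^\beta(Pf)(\xi)|,
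$$
with $C$ independent of $f$. Replacing $f$ by $(1+|\xi|^2)^nf$ gives
$$
\Big|\int f\,d\xi\Big|\le C\|Pf\|_*,\quad\hbox{where}\quad
\|g\|_*=\max_{|\beta|\le m}\sup_\xi\,(1+|\xi|)^{2m+2n}|\partial^\beta g(\xi)|.
$$
By the Hahn--Banach theorem there is a tempered distribution $S$ with $PS=1$ and $|S(g)|\le C\|g\|_*$ for $g\in\mathcal S(\rr^n)$. Its inverse Fourier transform $E$ is a fundamental solution of $P(D)$, and
$$
|E*\varphi(x)|=(2\pi)^{-n}\big|S\big(e^{i\langle x,\cdot\rangle}\widehat\varphi\,\big)\big|\le C_\varphi(1+|x|)^m.
$$

(b) Take $q=\lfloor d/(n+1)\rfloor$ in \eqref{Q}, and put $l=\lceil n/2\rceil$ and $P=Q^l$. Then $\deg P=2ql\le d$. The growth condition on $u$ gives
$$
|\widehat u(h_t)|=\Big|\int u(x)\,t^n\,\widehat h(tx)\,dx\Big|\le Ct^{-\gamma}.
$$
On the other hand, $P\widehat u=\widehat\varphi$ and $\widehat\varphi(0)=1$, so $\re\widehat u(h_t)\ge\frac12\int h_t/P$ for small $t$. The set
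$$
\big\{\xi\in\rr^n:t\le\xi_1\le2t,\ 0\le\xi_{j+1}-\xi_j^q\le t^{q^n}\hbox{ for }1\le j<n\big\}
$$
has volume $t^{1+(n-1)q^n}$. On this set $0\le\xi_j\le Ct^{q^{j-1}}$, by induction on $j$, so $h_t=1$ and $Q\le Ct^{2q^n}$ there. Since $2l\ge n$, we get
$$
\int h_t/P\ge ct^{1+(n-1-2l)q^n}\ge ct^{1-q^n}.
$$
Letting $t\to0$, we conclude that $\gamma\ge q^n-1$.
\end{proof}

\section{Periods of real level sets}\label{secperiods}

Let $P$ be as in Section \ref{seclocal}, with $a=0$. Fix $r>0$ such that $P$ is holomorphic near the ball $\{z\in\cc^n:|z|\le3r\}$ and satisfies the inequality in \eqref{L} on it. In case (b) of Theorem \ref{local} we also require that $P\ge0$ at the real points of this ball. Put
$$
B=\{x\in\rr^n:|x|<r\},\qquad V=\{x\in\rr^n:|x|<r/8\}.
$$
In order to have compact real level sets, we work with
\begin{equation}\label{G}
G(z)=\pm(r^2-z_1^2-\cdots-z_n^2)P(z).
\end{equation}
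Throughout this section the sign is fixed, and we assume that $G$ takes a positive value in $B$.

\subsection{Transport of level sets}

For small $\eta\in(0,1)$ put
$$
\Omega=\{z\in\cc^n:|z|<3r,\ 0<|G(z)|<\eta\},\qquad
v=G\,\frac{\overline{\nabla G}}{|\nabla G|^2}.
$$
We can choose $\eta$ and constants $N_1,C_1\ge1$ so that $\nabla G\ne0$ in $\Omega$ and
\begin{align}
|v(z)|&\le C_1|G(z)|^{1/N_1}&&\hbox{for }z\in\Omega,\label{speed1}\\
|v(z)|&\le C_1|G(z)|^{1/N}&&\hbox{for }z\in\Omega,\ |z|\le r/2.\label{speed2}
\end{align}
Indeed, \eqref{speed1} follows from the gradient inequality for $G$ and compactness. For $|z|\le r/2$ we have $\frac34r^2|P|\le|G|\le\frac54r^2|P|$ and $|\nabla G|\ge\frac34r^2|\nabla P|-r|P|$, so \eqref{L} gives \eqref{speed2} when $\eta$ is small.

Let $\phi_t$ and $\psi_t$ be the local flows in $\Omega$ of the equations $\dot z=v(z)$ and $\dot z=iv(z)$. Since $\sum_j v_j\,\partial G/\partial z_j=G$, we have
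$$
G\circ\phi_t=e^tG,\qquad G\circ\psi_t=e^{it}G.
$$
For $\tau<\log\eta$ put
$$
\Sigma_\tau=\{x\in B:G(x)=e^\tau\}.
$$
The function $G$ vanishes on $\partial B$, so it is a proper submersion of $B\cap\{0<G<\eta\}$ onto $(0,\eta)$. The field $v$ is real at real points. Hence the $\Sigma_\tau$ are nonempty compact smooth hypersurfaces in $\rr^n$, and $\phi_{\tau'-\tau}$ maps $\Sigma_\tau$ diffeomorphically onto $\Sigma_{\tau'}$.

The compact sets
$$
X_w=\{z\in\cc^n:|z|\le2r,\ G(z)=w\},\quad w\in\cc,
$$
form a family definable in the o-minimal structure $\rr_{\rm an}$. By the triangulation and trivialization theorems \cite[Chapters 8 and 9]{vdD}, there is an integer $\nu$ such that $\dim H_{n-1}(X_w;\rr)\le\nu$ for all $w$. Put $H=2\pi(\nu+1)$ and fix $\tau_0<\log\eta$ such that
$$
2HC_1e^{\tau_0/N_1}\le r/8.
$$
Along the flow $\psi$ the modulus of $G$ is constant. So, by \eqref{speed1}, for $x\in\Sigma_\tau$, $\tau\le\tau_0$ and $|y|\le2H$ the point $\psi_y(x)$ is defined, and the trajectory from $x$ to $\psi_y(x)$ has length at most $r/8$.

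Let $\Sigma=\Sigma_{\tau_0}$ and $\Pi=\{\tau+iy:\tau<\tau_0,\ |y|<2H\}$. Define a smooth mapping $\Psi:\Pi\times\Sigma\to\Omega$ by
$$
\Psi(\zeta,x)=\Psi_\zeta(x)=\psi_y(\phi_{\tau-\tau_0}(x)),\quad\zeta=\tau+iy,
$$
and put $\Sigma_\zeta=\Psi_\zeta(\Sigma)$. For real $\zeta$ this agrees with the previous notation, and in general $\Sigma_\zeta\subset X_{e^\zeta}$.

\begin{lem}\label{tube}
There is a constant $C_2$ such that
$$
\re\sum_{j=1}^n(z_j-x_j)^2\ge-C_2\,e^{2\re\zeta/N}\quad\hbox{for }x\in V,\ \zeta\in\Pi,\ z\in\Sigma_\zeta.
$$
\end{lem}

\begin{proof}
The left-hand side equals $|\re z-x|^2-|\im z|^2$. The point $z$ is joined to a real point by a trajectory of $iv$ of length at most $r/8$, so $|\im z|\le r/8$. If $|\re z|>r/4$, then $|\re z-x|>r/8$ and the left-hand side is positive. Otherwise $|z|\le3r/8$, so the whole trajectory lies in the ball $\{|z|\le r/2\}$. Then \eqref{speed2} gives $|\im z|\le2HC_1e^{\re\zeta/N}$.
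\end{proof}

\subsection{Periods}

Put $dz=dz_1\wedge\cdots\wedge dz_n$ and
$$
\omega=\sum_{j=1}^n(-1)^{j-1}v_j\,dz_1\wedge\cdots\wedge\widehat{dz_j}\wedge\cdots\wedge dz_n.
$$
Then $dG\wedge\omega=G\,dz$. So on the complex manifold $Y_w=\Omega\cap G^{-1}(w)$ the form $\omega$ is $w$ times the Gelfand--Leray form $dz/dG$. In particular, it is a holomorphic form of top degree there. On each real level $\Sigma_\tau$ it is real and nowhere zero, because $v$ is real and transversal to $\Sigma_\tau$. We orient $\Sigma$ by $\omega$. By continuity in $\tau$, the form $\Psi_\tau^*\omega$ is then a positive volume form on $\Sigma$ for every real $\tau<\tau_0$.

For a holomorphic function $\Phi$ in $\Omega$, put
$$
I_\Phi(\zeta)=\int_\Sigma\Psi_\zeta^*(\Phi\omega),\quad\zeta\in\Pi.
$$
The analytic continuation and the monodromy of such integrals are classical (see \cite{AGV}, \cite{Ma}). We give a proof of what we need, since it is essential that the constant below does not depend on $\Phi$.

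\begin{lem}\label{period}
{\rm(a)} The function $I_\Phi$ is holomorphic in $\Pi$.

\noindent{\rm(b)} There is a constant $C_3\ge1$, independent of $\Phi$, such that
$$
|I_\Phi(\tau+iy)|\le C_3\max_{|y'|\le H}|I_\Phi(\tau+iy')|\quad\hbox{for }\tau+iy\in\Pi.
$$
\end{lem}

\begin{proof}
(a) The function $I_\Phi$ is continuous. From $G\circ\Psi=e^\zeta$ we get $\Psi^*(\Phi\,dz)=d\zeta\wedge\Psi^*(\Phi\omega)$. The form $\Phi\,dz$ is closed, so for every closed rectangle $\mathcal R\subset\Pi$ the Stokes theorem gives
$$
\int_{\partial\mathcal R}I_\Phi(\zeta)\,d\zeta=\int_{\partial\mathcal R\times\Sigma}\Psi^*(\Phi\,dz)=0.
$$
Now Morera's theorem applies.

(b) Fix $\tau_1<\tau_0$ and put $w=e^{\tau_1}$. The $\nu+1$ cycles $\Psi_{\tau_1+2\pi ij}:\Sigma\to X_w$, $0\le j\le\nu$, satisfy a nontrivial linear relation in $H_{n-1}(X_w;\rr)$. Let $c_0,\ldots,c_\nu$ be its coefficients. For small $|t|$ the mapping $\phi_t$ is defined on the compact set $X_w$ and sends it into $Y_{e^tw}$. Hence the cycles $\phi_t\circ\Psi_{\tau_1+2\pi ij}$ satisfy the same relation in $H_{n-1}(Y_{e^tw};\rr)$. They are homotopic in $Y_{e^tw}$ to the cycles $\Psi_{\tau_1+t+2\pi ij}$, by means of $\phi_{t-t'}\circ\Psi_{\tau_1+t'+2\pi ij}$ with $t'$ running from $0$ to $t$. Since $\Phi\omega$ is closed on $Y_{e^tw}$, we obtain
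\begin{equation}\label{recurrence}
\sum_{j=j_0}^{j_1}c_jI_\Phi(\zeta+2\pi ij)=0
\end{equation}
for real $\zeta$ near $\tau_1$, where $j_0$ and $j_1$ are the least and the greatest index with $c_j\ne0$. By (a) and the identity theorem, \eqref{recurrence} holds in the whole half-strip of those $\zeta$ for which $\zeta+2\pi ij_0$ and $\zeta+2\pi ij_1$ belong to $\Pi$.

Let $H<y<2H$. Solving \eqref{recurrence} for its last term, we express $I_\Phi(\tau+iy)$ as a linear combination of the values $I_\Phi(\tau+i(y-2\pi l))$, $1\le l\le\nu$, whose coefficients depend only on the $c_j$. Here $0<y-2\pi l\le y-2\pi$. After at most $\nu+1$ such steps, all imaginary parts lie in $[0,H]$. For $-2H<y<-H$ we use the first term of \eqref{recurrence} in the same way.
\end{proof}

\subsection{A three circles theorem}

We apply Lemma \ref{period} to high powers of $\Phi$ and take roots. In the limit the integrals over real levels become maxima, while $C_3$ and the volumes of the cycles disappear. (For a different use of analytic continuation in the study of integrals of high powers, see \cite{DvdK}.)

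\begin{prop}\label{three}
There is $\theta\in(0,1)$, depending only on $H$, with the following property. Let $L\ge2$, $\tau_*+2L<\tau_0$ and $M\ge0$, and let $\ell$ be a real affine function which is nonnegative on $[\tau_*-2L,\tau_*+2L]$. Let $\Phi$ be holomorphic in $\Omega$ and real on $\Omega\cap\rr^n$. Suppose that

\noindent{\rm(i)} $|\Phi|\le e^M$ on $\Sigma_\zeta$ for all $\zeta\in\Pi$ with $|\re\zeta-\tau_*|\le2L$,

\noindent{\rm(ii)} $|\Phi|\le e^{\ell(\tau)}$ on $\Sigma_\tau$ for all real $\tau$ with $L\le|\tau-\tau_*|\le2L$.

\noindent Then $\log|\Phi|\le\ell(\tau_*)+M\theta^{L-2}$ on $\Sigma_{\tau_*}$.
\end{prop}

\begin{proof}
Extend $\ell$ to a complex affine function. For integers $p\ge1$ put
$$
u_p(\zeta)=\frac1{2p}\log^+\big|I_{\Phi^{2p}}(\zeta)\,e^{-2p\ell(\zeta)}\big|.
$$
These functions are continuous, nonnegative and subharmonic in $\Pi$. For $0<t\le2L$ let $\mathcal R(t,y)=\{\zeta:|\re\zeta-\tau_*|\le t,\ |\im\zeta|\le y\}$, and let $\mathcal R'(t,y)$ be the union of the two vertical sides of this rectangle. Put
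$$
A(t)=\limsup_{p\to\infty}\max_{\mathcal R(t,H)}u_p,\qquad
A_0(t)=\limsup_{p\to\infty}\max_{\mathcal R'(t,H)}u_p.
$$
The modulus of $e^{-2p\ell(\zeta)}$ depends only on $\re\zeta$. So, by Lemma \ref{period}(b), neither $A(t)$ nor $A_0(t)$ changes if we replace $H$ by $3H/2$ in these formulas.

The integrals $\int_\Sigma|\Psi_\zeta^*\omega|$ are bounded for $\zeta\in\mathcal R(2L,3H/2)$ and do not depend on $p$. Hence (i) and $\ell\ge0$ give
$$
0\le A_0(t)\le A(t)\le M,
$$
and (ii) shows that $u_p\to0$ uniformly on the two real segments $L\le|\tau-\tau_*|\le2L$.

We now use the two-constants theorem \cite[Section 4.3]{Ra} twice. First, in the rectangle $\mathcal R(t,3H/2)$ the harmonic measure of the vertical sides is at least some $\beta_t\in(0,1)$ at all points of $\mathcal R(t,H)$. Hence $A(t)\le\beta_tA_0(t)+(1-\beta_t)A(t)$. As $A(t)$ is finite, we get
\begin{equation}\label{sides}
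A(t)=A_0(t).
\end{equation}

Next, let $L+1\le t\le2L-1$. Every point of $\mathcal R'(t,H)$ lies on the vertical axis of one of the four rectangles
$$
\{\zeta:|\re\zeta-(\tau_*\pm t)|\le1,\ 0\le\pm\im\zeta\le3H/2\},
$$
at distance at most $H$ from its real side. The harmonic measure of that side at such a point is at least $1-\theta$, where $\theta\in(0,1)$ depends only on $H$. The four rectangles lie in $\mathcal R(t+1,3H/2)$, and $u_p\to0$ uniformly on their real sides. Therefore $A_0(t)\le\theta A(t+1)$, and by \eqref{sides},
$$
A(t)\le\theta A(t+1).
$$
Applying this for $t=L+1,\ldots,L+\lfloor L\rfloor-1$, we obtain
$$
\limsup_{p\to\infty}u_p(\tau_*)\le A(L+1)\le M\theta^{L-2}.
$$
Finally, $\Phi$ is real on $\Sigma_{\tau_*}$ and $\Psi_{\tau_*}^*\omega$ is a positive volume form. So $I_{\Phi^{2p}}(\tau_*)^{1/(2p)}$ tends to $\max_{\Sigma_{\tau_*}}|\Phi|$, and the proposition follows.
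\end{proof}

\section{Proof of Theorem \ref{local}}\label{secproof}

We take $a=0$ and keep the notation of Section \ref{secperiods}. Put $b=1$ in case (a) and $b=1/2$ in case (b), so that in both cases
\begin{equation}\label{threshold}
m>(1+bk)N.
\end{equation}

\begin{fact}\label{reciprocal}
We have $bN\ge1$, and there is a constant $C$ such that
$$
|\partial^\gamma(1/P)|\le C|P|^{-1-b|\gamma|}\quad\hbox{on }B\setminus P^{-1}(0),\quad\hbox{for }|\gamma|\le k.
$$
\end{fact}

\begin{proof}
In case (b), Taylor's formula for the nonnegative function $P$ gives $|\nabla P|\le CP^{1/2}$ on $B$. Comparing this with \eqref{L}, we get $N\ge2$. Thus $bN\ge1$ in both cases. Since the derivatives of $P$ are bounded on $B$, in both cases we also have $|\partial^\beta P|/|P|\le C|P|^{-b|\beta|}$ for $1\le|\beta|\le k$. It remains to note that $P\,\partial^\gamma(1/P)$ is a linear combination of products $\prod_l(\partial^{\beta_l}P/P)$ with $\sum_l\beta_l=\gamma$.
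\end{proof}

In particular, $m>k+1$. By \eqref{threshold} and Fact \ref{reciprocal}, for $0\le j\le k$ we have
$$
\frac{m-j}{N}-1-b(k-j)=\Big(\frac mN-1-bk\Big)+j\Big(b-\frac1N\Big)>0.
$$
So we can fix $\delta\in(0,1/4)$ and $\sigma>0$ such that
\begin{equation}\label{delta}
(1-2\delta)\frac{m-j}{N}-(1+2\delta)\big(1+b(k-j)\big)\ge\sigma\quad\hbox{for }0\le j\le k.
\end{equation}

Let $f\in C_c^\infty(V)$ and $g=Pf$. Since $P$ is real, we may assume that $f$ is real and $\|g\|_m\le1$. Fix $\alpha$ with $|\alpha|\le k$. We have to bound $|\partial^\alpha f|$, and from now on all constants are independent of $f$. The set $P^{-1}(0)$ is nowhere dense in $B$. So it suffices to obtain a bound on $B\cap\{G>0\}$ for each sign in \eqref{G} for which this set is nonempty. Fix such a sign and put
$$
\lambda(\tau)=\log^+\max_{\Sigma_\tau}|\partial^\alpha f|,\quad\tau\le\tau_0.
$$
The function $\lambda$ is continuous and nonnegative. It is also bounded, although so far by a number which depends on $f$.

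\subsection{Approximate convexity}

Fix $\kappa>0$ such that $2\kappa<\min\{\sigma,\delta\log(1/\theta)\}$, where $\theta$ comes from Proposition \ref{three}.

\begin{lem}\label{convex}
There is a constant $C_4>0$ with the following property. Let $\tau_*\le2\tau_0$ and $L=\delta|\tau_*|\ge2$. If $\ell$ is an affine function such that $\lambda(\tau)\le\ell(\tau)$ for $L\le|\tau-\tau_*|\le2L$, then
$$
\lambda(\tau_*)\le\ell(\tau_*)+C_4e^{2\kappa\tau_*}.
$$
\end{lem}

\begin{proof}
Since $\tau_0<0$ and $\delta<1/4$, we have $\tau_*+2L=(1-2\delta)\tau_*<\tau_0$. The function $\ell$ is nonnegative at $\tau_*\pm2L$, and hence between these points. So we may assume that $\lambda(\tau_*)>0$. Take $x\in\Sigma_{\tau_*}$ with $\log|\partial^\alpha f(x)|=\lambda(\tau_*)$. Then $x\in V$.

Let $J$ be the Taylor polynomial of $g$ of degree $m-1$ at $x$. Put
$$
\ve=e^{\tau_*},\qquad s=\ve^{(1-2\delta)/N},\qquad
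W(z)=\exp\Big(-\frac1{s^2}\sum_{j=1}^n(z_j-x_j)^2\Big),
$$
and
$$
\Phi=W\cdot\partial^\alpha(J/P).
$$
The function $\Phi$ is holomorphic in $\Omega$ and real on $\Omega\cap\rr^n$. Since $m-1\ge|\alpha|$, we have $\Phi(x)=\partial^\alpha f(x)$. We check the two assumptions of Proposition \ref{three}.

Let $\zeta\in\Pi$ and $|\re\zeta-\tau_*|\le2L$. Then $\ve^{1+2\delta}\le e^{\re\zeta}\le\ve^{1-2\delta}$. So, by Lemma \ref{tube} and \eqref{G},
\begin{equation}\label{oncycles}
|W|\le e^{C_2}\quad\hbox{and}\quad|P|\ge\frac{\ve^{1+2\delta}}{10r^2}\quad\hbox{on }\Sigma_\zeta.
\end{equation}
The coefficients of $J$ are bounded, and so are the derivatives of $P$ of order at most $k$ in $\Omega$. Hence $|\Phi|\le C\ve^{-(1+2\delta)(k+1)}$ on $\Sigma_\zeta$. As $|\tau_*|\ge1$, condition (i) holds with $M=C|\tau_*|$.

For real $\xi$ and $|\beta|\le k$, Taylor's formula gives
$$
W(\xi)\,|\partial^\beta(g-J)(\xi)|\le Ce^{-|\xi-x|^2/s^2}|\xi-x|^{m-|\beta|}\le C's^{m-|\beta|}.
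$$
Let $\tau$ be real and $|\tau-\tau_*|\le2L$. By the Leibniz rule, Fact \ref{reciprocal}, \eqref{oncycles} and \eqref{delta}, on $\Sigma_\tau$ we have
$$
|\Phi-W\partial^\alpha f|=W\Big|\partial^\alpha\frac{g-J}{P}\Big|
\le C\sum_{j=0}^ks^{m-j}\ve^{-(1+2\delta)(1+b(k-j))}\le C'\ve^\sigma.
$$
Since $0<W\le1$ on $\rr^n$ and $\lambda\ge0$, it follows that
$$
|\Phi|\le e^{\lambda(\tau)}+C'\ve^\sigma\le\exp\big(\lambda(\tau)+C'\ve^\sigma\big)\quad\hbox{on }\Sigma_\tau.
$$
Thus condition (ii) holds for the affine function $\ell+C'\ve^\sigma$. Proposition \ref{three} now gives
$$
\lambda(\tau_*)=\log|\Phi(x)|\le\ell(\tau_*)+C'e^{\sigma\tau_*}+C|\tau_*|\,\theta^{\delta|\tau_*|-2},
$$
and the lemma follows from the choice of $\kappa$.
\end{proof}

\subsection{The maximum principle}

Choose $\tau_2\le2\tau_0$, independent of $f$, such that
\begin{equation}\label{tau2}
\delta|\tau|\ge2\quad\hbox{and}\quad\cosh(\kappa\delta|\tau|)-1>C_4e^{\kappa\tau}\quad\hbox{for all }\tau\le\tau_2.
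\end{equation}
On the set $B\cap\{G\ge e^{\tau_2}\}$ the function $|P|$ is bounded away from zero. Differentiating $f=g/P$, we find a constant $C_5\ge1$ such that
\begin{equation}\label{away}
|\partial^\alpha f|\le C_5\quad\hbox{on }B\cap\{G\ge e^{\tau_2}\}.
\end{equation}

Let $t>0$. Since $\lambda$ is continuous and bounded, the function
$$
\tau\mapsto\lambda(\tau)+e^{\kappa\tau}+t\tau
$$
attains its maximum $\Lambda$ on $(-\infty,\tau_0]$ at some point $\tau_*$. We claim that $\tau_*>\tau_2$.

Suppose that $\tau_*\le\tau_2$, and put $L=\delta|\tau_*|$. Let $\ell_0$ be the affine function which agrees with $e^{\kappa\tau}$ at $\tau_*\pm L$. Then $\ell_0(\tau_*)=e^{\kappa\tau_*}\cosh(\kappa L)$, and by convexity $\ell_0(\tau)\le e^{\kappa\tau}$ for $|\tau-\tau_*|\ge L$. Hence the affine function
$$
\ell(\tau)=\Lambda-\ell_0(\tau)-t\tau
$$
satisfies $\lambda(\tau)\le\ell(\tau)$ for $L\le|\tau-\tau_*|\le2L$, while
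$$
\ell(\tau_*)=\lambda(\tau_*)-e^{\kappa\tau_*}\big(\cosh(\kappa L)-1\big).
$$
Lemma \ref{convex} gives $\cosh(\kappa L)-1\le C_4e^{\kappa\tau_*}$, contrary to \eqref{tau2}. This proves the claim.

By \eqref{away} and $\tau_*<0$ we now have $\Lambda\le\log C_5+1$. Therefore
$$
\lambda(\tau)\le\log C_5+1+t|\tau|\quad\hbox{for }\tau\le\tau_0.
$$
Letting $t\to0$, we get $\lambda\le\log C_5+1$. Together with \eqref{away}, this shows that $|\partial^\alpha f|\le eC_5$ on $B\cap\{G>0\}$, and Theorem \ref{local} is proved. \qed

\end{document}
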